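\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Tverberg-type theorems for rays by cutting a necklace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg's theorem, rays, necklace splitting, least squares}
\subjclass[2020]{52A35, 52C35, 55M25}

\begin{abstract}
We give a short proof of Karasev's Tverberg-type theorem on rays and compact convex sets. The sets are weighted by cutting a necklace, and the starting point of the rays is found by least squares. The only topological step is a classical Borsuk--Ulam type lemma, which we prove using the degree of a map. For hyperplanes we use Brouwer's theorem instead and obtain the result for any number of parts.
\end{abstract}

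\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Karasev~\cite{kar2011} on rays that avoid convex sets, an analogue of Tverberg's partition theorem~\cite{tver1966}.

A \emph{ray from $p\in\mathbb R^d$} is a set $\{p+te : t\ge 0\}$ with $e\ne 0$. A family has \emph{multiplicity at most $c$} if no $c+1$ of its members share a point. One looks for a point from which no ray can meet too many members of a given family. Problems of this sort go back to Rousseeuw and Hubert~\cite{ruhu1999} for hyperplanes, and Fulek, Holmsen and Pach~\cite{fhp2009} proved a central point theorem for disjoint convex sets. The partition version is the main result of~\cite{kar2011}.

\begin{thm}[Karasev]
\label{rays}
Let $r$ be a prime power, and let $\mathcal F$ be a family of
$$
n\ge (d+1)(r-1)+c+1
$$
compact convex sets in $\mathbb R^d$ of multiplicity at most $c$. Then one can find a point $p$ and pairwise disjoint subfamilies $\mathcal F_1,\ldots,\mathcal F_r\subseteq\mathcal F$ so that every ray from $p$ misses at least one member of each $\mathcal F_i$.
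\end{thm}

The same paper has a companion result for hyperplanes, stated in the following terms.

\begin{defn}
If $\mathcal G$ is a finite family of hyperplanes, $C(\mathcal G)$ is the union of those components of $\mathbb R^d\setminus\bigcup\mathcal G$ that contain no open cone.
\end{defn}

\begin{thm}
\label{hyperplanes}
Let $r\ge 2$ be any integer. Every family of $n\ge (d+1)(r-1)+c+1$ hyperplanes in $\mathbb R^d$ of multiplicity at most $c$ has pairwise disjoint subfamilies $\mathcal F_1,\ldots,\mathcal F_r$ for which the sets $C(\mathcal F_1),\ldots,C(\mathcal F_r)$ have a common point.
\end{thm}

For prime powers this is~\cite[Theorem~3]{kar2011}; for other $r$ it appears to be new. It implies the dual Tverberg conjecture of~\cite{kar2008}: any $r(d+1)$ hyperplanes in general position can be split into $r$ groups that bound simplices with a common interior point. Schnider and Sober\'on~\cite{ss2023} treat every $r$ with fewer hyperplanes and a weaker conclusion, which allows the point to lie on a hyperplane of $\mathcal F_i$. We do not know whether Theorem~\ref{rays} holds for every $r$.

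The only earlier proof of Theorem~\ref{rays} known to us is the original one. It finds the zeros of a test map on a deleted product times a ball by computing a relative equivariant Euler class. Some zeros are useless, because $p$ lies in the chosen sets. To find a useful one, it bounds the Krasnosel'skii--Schwarz genus of the zero set from below by cohomology, and then applies a covering lemma for the genus.

We arrange that there are no useless zeros. The sets are treated as beads on a necklace with $(d+1)(r-1)$ cuts, so at least $c+1$ of them remain uncut, and these have no common point. The point $p$ is found by least squares, so the ball disappears from the configuration space. What remains is one application of the lemma of \"Ozaydin~\cite{oz1987} and Volovikov~\cite{vol1996}. We prove that lemma too, so no equivariant cohomology is used even by reference. A reader who knows it needs only Sections~\ref{squares} and~\ref{proof-rays}.

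The vectors from $p$ to its nearest points in the sets, and the way they exclude rays, are taken from~\cite{kar2011}. The space of necklace cuttings comes from Alon~\cite{alon1987} and Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{vz1993}; see~\cite{di2026} for a recent application to indivisible objects. The normal equations of least squares appear in the work of Lopez and Sober\'on on hyperplanes~\cite{ls2026}.

\section{Facts from topology}
\label{topology}

Let $r=q^k$ with $q$ prime and $k\ge 1$, and put
$$
G=(Z_q)^k,\qquad N=(d+1)(r-1)\ge 2.
$$
Let $E=G*\dots*G$ be the join of $N+1$ copies of the discrete set $G$. Its points are the formal convex combinations $t_0g_0\oplus\dots\oplus t_Ng_N$, and $G$ acts by multiplying all the $g_s$. As a join of $N+1$ nonempty finite sets, $E$ is $(N-1)$-connected~\cite[Section~4.4]{mat2003}.

\begin{lem}[\"Ozaydin, Volovikov]
\label{bu}
Suppose that continuous maps $f_g:E\to\mathbb R^{d+1}$, $g\in G$, satisfy $f_{hg}(hx)=f_g(x)$ for all $g,h\in G$ and $x\in E$. Then all the $f_g$ take the same value at some point of $E$.
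\end{lem}

The proof is the usual comparison of degrees modulo $q$, carried out on a product of balls. Products of spheres are used for related purposes in~\cite{tur2005}.

\begin{proof}
Let $V=\{(a_g)\in(\mathbb R^{d+1})^G : \sum_g a_g=0\}$, with $G$ permuting the components. Then $\dim V=N$, and no nonzero vector is fixed by all of $G$. If the lemma fails, subtracting the mean from the $f_g$ gives an equivariant map $f:E\to V\setminus 0$.

\emph{A polytope.} Choose generators $\gamma_1,\ldots,\gamma_k$ of $G$. Let $W_j\subseteq V$ be the subspace fixed by $\gamma_1,\ldots,\gamma_j$, with $W_0=V$, and let $V_j$ be the orthogonal complement of $W_j$ in $W_{j-1}$. Then $V=V_1\oplus\dots\oplus V_k$ is an invariant decomposition. The element $\gamma_j$ acts trivially on $V_i$ for $i>j$, and it generates a free action of $Z_q$ on $V_j\setminus 0$.

Take a norm $\|\cdot\|$ on each $V_j$ whose unit ball is a $G$-invariant polytope $P_j$, and put $D=P_1\times\dots\times P_k\subset V$. Let $T_j:D\to D$ apply $\gamma_j$ to the $j$-th component only. Call a map $\phi$ from $D$ to a $G$-space \emph{symmetric} if
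$$
\phi(T_jz)=\gamma_j\phi(z)\quad\text{whenever }\|z_j\|=1 .
$$
The group generated by $\gamma_j$ permutes the proper faces of $P_j$ freely, since it acts freely on their barycenters. So for each face $\sigma$ of $D$, the group generated by those $T_j$ for which $\|z_j\|\equiv 1$ on $\sigma$ permutes the images of $\sigma$ freely; call these images the \emph{class} of $\sigma$. Symmetric maps and homotopies can therefore be built by induction on skeleta: extend over one face in each class, and define the map on the other faces by symmetry.

\emph{Two symmetric maps.} Since $E$ is $(N-1)$-connected, there is a symmetric map $D\to E$. Its composition with $f$ is a symmetric map $\phi:D\to V\setminus 0$, and $\phi|_{\partial D}$ has degree $0$. Define $\psi:D\to V$ by the components
$$
\psi_i(z)=z_i\prod_{j>i}(1-\|z_j\|),\qquad i=1,\ldots,k .
$$
It is symmetric: if $\|z_j\|=1$, then the components with $i<j$ vanish, and those with $i>j$ are unaffected by both $T_j$ and $\gamma_j$. The last nonzero component of $z$ shows that $\langle\psi(z),z\rangle>0$ for $z\ne 0$. Hence $\psi|_{\partial D}:\partial D\to V\setminus 0$ is homotopic to the inclusion and has degree $1$.

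\emph{Comparison.} Since $V\setminus 0$ is $(N-2)$-connected, $\phi$ and $\psi$ are joined over the $(N-2)$-skeleton of $D$ by a symmetric homotopy in $V\setminus 0$. For each facet $\sigma$ of $D$, oriented as a part of $\partial D$, the two maps and the homotopy form a map $\partial(\sigma\times[0,1])\to V\setminus 0$. Denote its degree by $\delta(\sigma)$. When we sum over the facets, the side walls cancel, so
$$
\sum_\sigma\delta(\sigma)=\pm(\deg\psi|_{\partial D}-\deg\phi|_{\partial D})=\pm1 .
$$
Each class of facets has the form $\sigma,T_j\sigma,\ldots,T_j^{q-1}\sigma$, and $\delta$ is constant modulo $q$ on it. Indeed, for odd $q$ both $T_j$ and $\gamma_j$ preserve orientation, and for $q=2$ signs do not matter. So the sum is divisible by $q$, a contradiction.
\end{proof}

\section{Weighted least squares}
\label{squares}

\begin{lem}
\label{ls}
Let $K_1,\ldots,K_n\subset\mathbb R^d$ be nonempty compact convex sets. There are vectors $v_1,\ldots,v_n\in\mathbb R^d$ with zero sum, depending continuously on $w\in[0,\infty)^n$, such that for every $w$ some point $p$ satisfies, for all $j$:
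\begin{itemize}
\item[(a)] if $w_j=0$, then $v_j=0$;
\item[(b)] if $w_j>0$ and $v_j=0$, then $p\in K_j$;
\item[(c)] if $v_j\ne 0$, then $\langle v_j,z-p\rangle>0$ for all $z\in K_j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be a closed ball containing all the sets. Choose $(p,y_1,\ldots,y_n)$ in $B\times K_1\times\dots\times K_n$ to minimize $\sum_j w_j^2|y_j-p|^2$, and put
$$
v_j=w_j^2(y_j-p).
$$
The minimizer need not be unique. But the vector $u=(w_j(y_j-p))_{j=1}^n$ is unique, since it is the point of least norm in a linear image of the convex set $B\times K_1\times\dots\times K_n$. As the weights converge, every limit point of minimizers is a minimizer for the limit weights. By compactness and uniqueness, $u$ is continuous in $w$, and hence so is $v_j=w_ju_j$.

For $w\ne0$, minimality in $p$ makes $p$ the mean of the $y_j$ with weights $w_j^2$, since this mean lies in $B$. Thus $\sum_j v_j=0$. Claims (a) and (b) are immediate. If $v_j\ne 0$, then $y_j\ne p$ is the point of $K_j$ nearest to $p$, so $\langle y_j-p,z-p\rangle\ge|y_j-p|^2>0$ for $z\in K_j$. This is (c).
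\end{proof}

\section{Proof of Theorem~\ref{rays}}
\label{proof-rays}

Let $\mathcal F=\{K_1,\ldots,K_n\}$, and keep the notation $G$, $N$, $E$ of Section~\ref{topology}. We may assume that the sets are nonempty: the case $c=0$ is trivial, and otherwise we replace each empty set by a new point lying in no other set.

Place $n$ beads at distinct points of the interval $(0,1)$. A point $x=t_0g_0\oplus\dots\oplus t_Ng_N$ of $E$ prescribes $N$ cuts, which divide $[0,1]$ into consecutive pieces of lengths $t_0,\ldots,t_N$ and colors $g_0,\ldots,g_N$. Let $w_j(x)$ be the distance from the $j$-th bead to the nearest cut. It is a continuous $G$-invariant function. Each cut hits at most one bead, so
\begin{equation}
\label{count}
w_j(x)>0\quad\text{for at least } n-N\ge c+1\text{ indices } j .
\end{equation}
When $w_j(x)>0$, the $j$-th bead lies inside one piece and receives its color. This color is locally constant on the open set $\{w_j>0\}$.

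Let $v_j(x)$ be the vectors of Lemma~\ref{ls} for the weights $w(x)$. For $g\in G$ put
$$
f_g(x)=\sum_{j\text{ of color }g}\bigl(v_j(x),\,|v_j(x)|\bigr)\in\mathbb R^{d+1}.
$$
These maps are continuous, because a bead can gain or lose a color only where $w_j=0$, and there $v_j=0$ by (a). The group changes the colors but not the weights, so $f_{hg}(hx)=f_g(x)$. By Lemma~\ref{bu}, all the $f_g$ agree at some $x$. Fix this $x$, and let $p$ be the point given by Lemma~\ref{ls} for $w(x)$.

By (a), the sum of the $r$ equal vectors $f_g(x)$ is $(0,\sum_j|v_j|)$. Its last coordinate is positive, since otherwise (b) and~\eqref{count} would put $p$ in $c+1$ of the sets. Therefore the pairwise disjoint families
$$
\mathcal F_g=\{K_j : \text{bead $j$ has color $g$ and } v_j\ne 0\},\qquad g\in G,
$$
are nonempty, and the vectors $v_j$ of each family add up to zero.

Take any ray from $p$, with direction $e$. Each $\mathcal F_g$ has a member $K_j$ with $\langle v_j,e\rangle\le 0$. The function $z\mapsto\langle v_j,z-p\rangle$ is then nonpositive on the ray, and it is positive on $K_j$ by (c). So the ray misses $K_j$. \qed

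\medskip
If $r=1$ is counted as a prime power, the same argument applies with one color and all weights equal to $1$, and Lemma~\ref{bu} is not needed.

\section{Proof of Theorem~\ref{hyperplanes}}

This section is independent of the previous ones. We work in Sarkaria's space~\cite{sar1992}, and send each hyperplane to the part on which a linear functional is largest, much as Avvakumov and Karasev~\cite{ak2026} do for vertices. Ties play the role of the cuts.

Write the hyperplanes as $H_j=\{\ell_j=0\}$, where $\ell_j(p)=\langle a_j,p\rangle+b_j$, and put $A_j=(a_j,b_j)\in\mathbb R^{d+1}$. The space $V=\{y\in(\mathbb R^{d+1})^r : \sum_i y_i=0\}$ has dimension $N=(d+1)(r-1)$. For distinct $i,i'\in\{1,\ldots,r\}$ consider the affine functions
$$
s_{jii'}(y)=\langle A_j,y_i-y_{i'}\rangle+\varepsilon_{ji}-\varepsilon_{ji'}
$$
on $V$. Choose the constants $\varepsilon_{ji}$ so that no $N+1$ of these functions with distinct indices $j$ have a common zero. A generic choice works: the linear parts of $N+1$ functions are dependent, so a common zero forces one of finitely many nontrivial linear relations on the constants.

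Define continuous functions on $\mathbb R^d\times V$ by
$$
w_{ji}(p,y)=\max\Bigl\{0,\ \min_{i'\ne i}\ell_j(p)s_{jii'}(y)\Bigr\},\qquad
L_i(p,y)=\sum_j w_{ji}(p,y)\,\ell_j(p)A_j .
$$
For each $j$, at most one $w_{ji}$ is positive, and one is positive unless $p\in H_j$ or some $s_{jii'}(y)$ vanishes. Since $n>N+c$, at every point some $w_{ji}$ is positive. Let $L=(a,b)\in\mathbb R^d\times\mathbb R$ be the mean of $L_1,\ldots,L_r$. We claim that the vector field
$$
\Phi(p,y)=\bigl(a,\ (L_i-L)_{i=1}^r\bigr)\in\mathbb R^d\times V
$$
has a zero.

The hyperplanes $\ell_j(p)=0$ and $s_{jii'}(y)=0$ divide $\mathbb R^d\times V$ into finitely many closed polyhedra. Write each as the sum of a polytope and its recession cone, and take $R$ so that all these polytopes lie in the open ball of radius $R$ about the origin. Suppose that $\Phi$ has no zero. Brouwer's theorem, applied to $-R\Phi/|\Phi|$ on the closed ball, gives a point $z=(p,y)$ with $|z|=R$ and $\Phi(z)=-\lambda z$, $\lambda>0$.

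In a polyhedron containing $z$, write $z=z'+e$ with $|z'|<R$ and $e=(e_0,(e_i)_{i=1}^r)$ in the recession cone. Then $\langle z,e\rangle>0$, so $\langle\Phi(z),e\rangle<0$. On the other hand, if $w_{ji}(z)>0$, then $\ell_j(p)\ell_j$ and $\ell_j(p)s_{jii'}$ are positive at $z$, and hence nonnegative on the polyhedron. Their linear parts therefore satisfy
$$
\ell_j(p)\langle a_j,e_0\rangle\ge 0,\qquad \ell_j(p)\langle A_j,e_i-e_{i'}\rangle\ge 0\quad(i'\ne i).
$$
Summing the last inequality over $i'$ and using $\sum_{i=1}^r e_i=0$, we get $\ell_j(p)\langle A_j,e_i\rangle\ge 0$. Thus $\langle\Phi(z),e\rangle=\langle a,e_0\rangle+\sum_i\langle L_i,e_i\rangle\ge 0$. This contradiction proves the claim.

At a zero $(p,y)$ of $\Phi$, every $L_i$ equals $(0,b)$. Hence $b=\langle L_i,(p,1)\rangle=\sum_j w_{ji}\ell_j(p)^2$ for all $i$, and $b>0$ because some $w_{ji}$ is positive. So the pairwise disjoint families $\mathcal F_i=\{H_j : w_{ji}>0\}$ are nonempty, their members avoid $p$, and
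\begin{equation}
\label{normals}
\sum_{H_j\in\mathcal F_i}w_{ji}\,\ell_j(p)\,a_j=0 .
\end{equation}
Suppose that the component of $p$ in $\mathbb R^d\setminus\bigcup\mathcal F_i$ contains a ray with direction $u$. Then $\ell_j(p)\langle a_j,u\rangle\ge 0$ for all $H_j\in\mathcal F_i$, and~\eqref{normals} makes $u$ orthogonal to all these $a_j$. So the component contains no open cone, and $p\in C(\mathcal F_i)$ for every $i$. \qed

\medskip
For $r(d+1)$ hyperplanes in general position take $c=d$. Any $d$ normals are independent, so by~\eqref{normals} each $\mathcal F_i$ has at least, and hence exactly, $d+1$ members. The component of $p$ then contains no ray, so it is the interior of the simplex bounded by $\mathcal F_i$. This is the statement conjectured in~\cite{kar2008}.

\end{document}
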